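\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tetra}{Tetra}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sj}[1]{\{#1\}}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Tetrahedral Horn inequalities \& a Wigner formula]{Faster inequalities for the tetrahedral Horn problem and a Wigner formula for $U(n)$ $6j$ symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

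\begin{abstract}
The tetrahedral Horn problem asks for the possible spectra of the six Hermitian matrices $A$, $B$, $D$, $A+B$, $B+D$, $A+B+D$. Alekseev, Christandl and Fraser characterized these spectra by inequalities in Schur polynomials and norms of $U(n)$ $6j$ symbols, with error $O(n\sqrt{\ln k/k})$ in degree $k$. From the same ingredients we build a system with error $O(n^2\ln k/k)$. Each rate is the true order in $k$ for its own system, and for $n\ge3$ no finite system of polynomial inequalities solves the problem.

We also sharpen both halves of their asymptotic theorem. For $n\geq3$ we find the leading term of the Hilbert--Schmidt norm of the $6j$ symbol along every sequence of weights with a generic limit. In contrast with $n=2$, it does not oscillate. In the forbidden region we prove a uniform exponential bound whose rate is the $3/2$ power of the distance to the allowed region, and this power is optimal.
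\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{The tetrahedral Horn problem}
Let $\cH_n$ be the space of Hermitian $n\times n$ matrices, with $n\ge2$, and let $\eig X$ list the eigenvalues of $X$ in non-increasing order. By the work of Klyachko \cite{Kly} and Knutson and Tao \cite{KT}, the spectra of triples $(A,B,A+B)$ are described by Horn's finite list of linear inequalities.

A \emph{tetrahedron} is a sextuple $(A,B,C,D,E,F)\in\cH_n^6$ with
\[
C=A+B,\qquad F=B+D,\qquad E=A+B+D .
\]
The tetrahedral Horn problem \cite{ACF,ABGL} asks for the set $\Tetra(n)$ of spectra $x=(a,b,c,d,e,f)$ of tetrahedra. This set lies in the linear space $\mathbb V$, of dimension $6n-3$, defined by the \emph{trace conditions}
\[
\Tr c=\Tr a+\Tr b,\qquad \Tr f=\Tr b+\Tr d,\qquad \Tr e=\Tr a+\Tr b+\Tr d .
\]
Adding scalars to $A,B,D$ reduces the problem to non-negative spectra. We call $x\in\mathbb V$ a \emph{candidate} if its six entries are non-increasing, non-negative vectors and $\Tr e>0$. As in \cite{ACF}, errors are measured by
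\[
\dist(x)=\min_{y\in\Tetra(n)}\Big(\sum_\ell\norm{x_\ell-y_\ell}_1^2\Big)^{1/2},
\]
where $\ell$ runs over the six edges.

For a dominant weight $\nu$ of $G=U(n)$, let $V_\nu$ be the irreducible representation, $\chi_\nu$ its character and $\dim\nu$ its dimension. If $\nu$ is a Young diagram, put $\vp_\nu=s_\nu/H_\nu$, the Schur polynomial divided by the product of the hook lengths. For a sextuple $\lambda=(\alpha,\beta,\gamma,\delta,\epsilon,\phi)$ of dominant weights, the $6j$ symbol
\[
\sj\lambda: C^\gamma_{\alpha\beta}\otimes C^\epsilon_{\gamma\delta}\to C^\epsilon_{\alpha\phi}\otimes C^\phi_{\beta\delta}
\]
is a block of the unitary associativity map on the multiplicity space of $V_\epsilon$ in $V_\alpha\otimes V_\beta\otimes V_\delta$. It vanishes unless $\lambda\in\mathbb V$. We write $\norm\cdot_\infty$ and $\norm\cdot_2$ for the operator and Hilbert--Schmidt norms.

The main theorem of Alekseev, Christandl and Fraser \cite[Theorem 1]{ACF} states that a candidate lies in $\Tetra(n)$ exactly when
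\begin{equation}\label{eq:ACF}
\vp_\alpha(a)^{2/3}\vp_\beta(b)\vp_\delta(d)^{2/3}\le\sum_{\gamma,\epsilon,\phi}\norm{\sj\lambda}_\infty\big(\vp_\gamma(c)\vp_\epsilon(e)\vp_\phi(f)\big)^{1/3}
\end{equation}
for all Young diagrams $\alpha,\beta,\delta$ with at most $n$ rows. It also states that the inequalities of degree $|\alpha|+|\beta|+|\delta|=k$ imply
\begin{equation}\label{eq:ACFrate}
\frac{\dist(x)}{\Tr e}\le\varepsilon_k:=6\sqrt3\,n\sqrt{\frac{\ln(k+1)}k}.
\end{equation}
Their second theorem concerns sequences of weights converging, after rescaling, to $x$. If $x\in\Tetra(n)$, then $\norm{\sj\lambda}_\infty\ge(k+1)^{-6\rank e}$ along \emph{some} such sequence. Otherwise the norm decays exponentially, at an unspecified rate.

\subsubsection*{The case of $2\times2$ matrices}
Traceless elements of $\cH_2$ are vectors in $\R^3$, so $\Tetra(2)$ is cut out by the triangle inequalities and one Cayley--Menger inequality. Wigner \cite{Wig} argued that the squared $6j$ symbol of $SU(2)$ equals, on average, a classical probability density. The formula of Ponzano and Regge \cite{PR}, proved by Roberts \cite{Rob}, shows that it oscillates around this density. We will see that the finite description and the oscillation are both special to $n=2$.

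\subsubsection*{Our contributions}
Put $\rho=(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$ and
\[
w(\lambda)=\frac{\dim\epsilon}{\dim\alpha\,\dim\beta\,\dim\delta}\,\norm{\sj\lambda}_2^2 .
\]
Let $\cS$ be the algebra of real polynomials in three blocks of $n$ variables that are symmetric within each block, and let $\cS_m$ consist of those of degree at most $m$. For $P\in\cS$ homogeneous of degree $r$, and $T=\Tr a+\Tr b+\Tr d$, define
\begin{equation}\label{eq:L}
\cL_{a,b,d}(P)=\sum_{\lambda:\,|\epsilon|\le r}\frac{(-T)^{r-|\epsilon|}}{(r-|\epsilon|)!}\,w(\lambda)\,P(\gamma+\rho,\epsilon+\rho,\phi+\rho)\,\vp_\alpha(a)\vp_\beta(b)\vp_\delta(d).
\end{equation}
The sum is finite and runs over sextuples of Young diagrams with at most $n$ rows. Extend $\cL_{a,b,d}$ linearly to $\cS$.

\begin{thm}\label{thm:main}
A candidate $x$ lies in $\Tetra(n)$ if and only if, for every $m\ge1$,
\begin{equation}\label{eq:main}
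P(c,e,f)^2\le\binom{m+3n^2}{m}\,\cL_{a,b,d}(P^2)\qquad\text{for all }P\in\cS_m .
\end{equation}
If \eqref{eq:main} holds for one value of $m$, and $k=2m$, then
\begin{equation}\label{eq:rate}
\frac{\dist(x)}{\Tr e}\le30\,n^2\,\frac{\ln(k+1)}k=\frac5{18}\,\varepsilon_k^2 .
\end{equation}
\end{thm}

For each $m$, condition \eqref{eq:main} says that one explicit matrix is positive semidefinite, so it amounts to finitely many polynomial inequalities. The matrix has entries of degree at most $k$ in $x$, and it involves only $6j$ norms with $|\epsilon|\le k$. Thus the error is squared without using larger $6j$ symbols.

One might hope to extract a better rate from \eqref{eq:ACF} itself, or to dispense with limits and find a finite list like Horn's. Neither is possible.

\begin{thm}\label{thm:limits}
For each $n\geq2$ there is $\kappa>0$ for which the following hold.
\begin{enumerate}
\item[(i)] For every large $k$, some candidate satisfies \eqref{eq:ACF} in all degrees up to $k$ and has $\dist(x)/\Tr e\ge\kappa\sqrt{\ln k/k}$.
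\item[(ii)] For every large $m$, some candidate satisfies \eqref{eq:main} at all levels up to $m$ and has $\dist(x)/\Tr e\ge\kappa\ln m/m$.
\item[(iii)] If $n\ge3$, there is no finite family of polynomials $g_i$ such that a candidate lies in $\Tetra(n)$ exactly when all $g_i(x)\ge0$.
\end{enumerate}
\end{thm}

The abstract of \cite{ACF} mentions an error $O(\ln k/k)$. By (i), for the system \eqref{eq:ACF} this is the order of the squared distance only. Parts (i) and (ii) concern these two systems, and we do not determine the best rate among all possible systems.

We turn to the $6j$ symbols. Let $\cO_a\subset\cH_n$ be the set of matrices with spectrum $a$. Let $\mu_{a,b,d}$ be the law of the spectra of $(A+B,\,A+B+D,\,B+D)$ when $A,B,D$ are independent and uniform on $\cO_a,\cO_b,\cO_d$. Densities of this law are taken with respect to $\prod_{i<n}dc_i\,de_i\,df_i$.

\begin{thm}\label{thm:wigner}
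Let $n\ge3$. There is a proper algebraic subset $\Sigma\subset\mathbb V$, with $\Tetra(n)\setminus\Sigma$ dense in $\Tetra(n)$, such that the following holds for every sextuple of ordered spectra $x\in\mathbb V\setminus\Sigma$. The law $\mu_{a,b,d}$ has a continuous density near $(c,e,f)$, and its value $p(x)$ there is positive if and only if $x\in\Tetra(n)$. For every sequence of dominant weights $\lambda_k\in\mathbb V$ with $\lambda_k/k\to x$,
\[
\lim_{k\to\infty}k^{3(n-1)}\,w(\lambda_k)=p(x).
\]
\end{thm}

For $x\in\Tetra(n)\setminus\Sigma$, Weyl's dimension formula turns this into
\[
\norm{\sj{\lambda_k}}_2^2\sim K(x)\,k^{(n-1)(n-3)},\qquad K(x)>0 .
\]
Littlewood--Richardson coefficients are $O(k^{(n-1)(n-2)/2})$ by the hive model \cite{KT}, so $\norm{\sj{\lambda_k}}_\infty\ge\kappa(x)\, k^{-(n-1)/2}$ for all large $k$. This holds along every sequence, and in particular along rays $\lambda_k=k\lambda$. We do not determine the asymptotics on $\Sigma$.

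The last result needs no genericity.

\begin{thm}\label{thm:decay}
For each $n\ge2$ there are $K,\kappa>0$ such that, for every sextuple $\lambda$ of dominant weights and $L=1+\max_{\ell,i}|\lambda_{\ell,i}|$,
\[
\norm{\sj\lambda}_2\le K\,L^{2n(n-1)}\exp\Big(-\kappa L\,\big(\dist(\lambda)/L\big)^{3/2}\Big).
\]
No bound of this form, with any polynomial prefactor, holds with an exponent smaller than $3/2$.
\end{thm}

\subsubsection*{Methods}
The error \eqref{eq:ACFrate} comes from eigenvalue estimation, whose statistical resolution is $k^{-1/2}$. We avoid estimation. The alternating sum \eqref{eq:L} cancels all fluctuations and returns the moments of $\mu_{a,b,d}$ exactly. Chebyshev polynomials then locate the support of this law to within $\ln k/k$.

Theorems \ref{thm:wigner} and \ref{thm:decay} start from an integral of six characters. Its stationary points are the ways of gluing four triangles of matrices into a tetrahedron. For $n=2$ a tetrahedron and its mirror image interfere. For $n\ge3$ we show that the gluing is generically unique.

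\subsubsection*{Related works}
The link between recoupling coefficients and spectral problems with overlapping constraints is due to Christandl, \c{S}ahino\u{g}lu and Walter \cite{CSW}. Multiplicative and tropical versions of the problem appear in \cite{ABGL}.

Condition \eqref{eq:main} is a bound on a Christoffel function. The use of such bounds to recover a support is due to Lasserre and Pauwels \cite{LP} (see also \cite{VBP}), and our test polynomial is a symmetrized form of the needle polynomials of \cite{KL}. Domination by an average, up to a polynomial factor, also underlies the entanglement criteria of \cite{FBRHF}. There the rate $\ln k/k$ is obtained for the logarithmic fidelity, which is quadratic in the distance. The derivation of \eqref{eq:L} is in the spirit of shifted symmetric functions \cite{OO}. The obstruction behind Theorem \ref{thm:limits}(iii) is a standard one in real algebraic geometry \cite{ABR}, and our contribution is to exhibit it in $\Tetra(3)$.

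For $SU(2)$, the character integral goes back to Barrett \cite{Bar}, and its treatment by coherent states to Livine and Speziale \cite{LS}. The power $3/2$ is familiar from the Airy approximation near flat tetrahedra \cite{PR,SG}. Formulas of Ponzano--Regge type for pairs of integrable systems are derived in \cite{Res}.

\subsubsection*{Organization of the paper}
Section \ref{sec:back} contains the character integral and the moment formula. Theorem \ref{thm:main} is proved in Section \ref{sec:ineq}, Theorem \ref{thm:limits} in Section \ref{sec:limits}, and Theorems \ref{thm:wigner} and \ref{thm:decay} in Section \ref{sec:asym}. The optimality of the power $3/2$ is proved in Appendix \ref{sec:sharp}. Throughout, $K$ and $\kappa$ are positive constants that may change from line to line.

\section{Background material}\label{sec:back}

\subsection{Representation theory}
On $V_\alpha\otimes V_\beta\otimes V_\delta$, let $\Pi^{12}_\gamma$, $\Pi^{23}_\phi$ and $\Pi_\epsilon$ be the isotypic projections for $G$ acting on the first two, the last two, and all three factors. The last commutes with the other two. By the definition of the $6j$ symbol,
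\begin{equation}\label{eq:trace}
\Tr\big(\Pi^{23}_\phi\Pi_\epsilon\Pi^{12}_\gamma\big)=\dim\epsilon\,\norm{\sj\lambda}_2^2 .
\end{equation}
Hence, for fixed $\alpha,\beta,\delta$, the numbers $w(\lambda)$ form a probability distribution on triples $(\gamma,\epsilon,\phi)$.

For any $Y=(A,B,C,D,E,F)\in\cH_n^6$, collect the four face sums in
\[
\partial Y=(A+B-C,\;C+D-E,\;F-B-D,\;E-A-F).
\]
They add up to zero, and they all vanish exactly when $Y$ is a tetrahedron. Each edge $\ell$ occurs with a plus sign in one face $\ell_+\in\{1,2,3,4\}$ and with a minus sign in one face $\ell_-$. With the trace inner product,
\begin{equation}\label{eq:parts}
\langle\partial Y,X\rangle=\sum_\ell\Tr Y_\ell(X_{\ell_+}-X_{\ell_-}),\qquad X\in\cH_n^4 .
\end{equation}
All measures on compact groups and their orbits are invariant probability measures.

\begin{lem}\label{lem:char}
We have $\norm{\sj\lambda}_2^2=\dim\gamma\,\dim\phi\;J(\lambda)$, where
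\[
J(\lambda)=\int_{G^4}\prod_\ell\chi_{\lambda_\ell}\big(g_{\ell_-}^{-1}g_{\ell_+}\big)\,dg .
\]
\end{lem}
\begin{proof}
In \eqref{eq:trace}, write each projection as $\dim\nu\int\overline{\chi_\nu(h)}\,h\,dh$, with variables $h_1,h_2,h_3$ for $\gamma,\epsilon,\phi$ respectively. The trace of the product of the three group actions is $\chi_\alpha(h_2h_1)\chi_\beta(h_3h_2h_1)\chi_\delta(h_3h_2)$. Now substitute $h_1=g_2^{-1}g_1$, $h_2=g_4^{-1}g_2$ and $h_3=g_3^{-1}g_4$.
\end{proof}

\subsection{Probability measures}
For $P\in\cS$ put
\[
\overline P(a,b,d)=\int P\,d\mu_{a,b,d},\qquad
\widehat P(\alpha,\beta,\delta)=\sum_{\gamma,\epsilon,\phi}w(\lambda)\,P(\gamma+\rho,\epsilon+\rho,\phi+\rho).
\]

\begin{lem}[Moment formula]\label{lem:moment}
Let $P\in\cS$ be homogeneous of degree $r$.
\begin{enumerate}
\item[(a)] $\widehat P$ is a polynomial of degree at most $r$, and its part of degree $r$ is $\overline P$.
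\item[(b)] $\overline P(a,b,d)=\cL_{a,b,d}(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
Filter $\mathcal U=U(\mathfrak{gl}_n)^{\otimes3}$ by degree. Identify its graded algebra with the polynomials in three matrices $A,B,D$, sending $\xi\in\mathfrak{gl}_n$ in the first factor to $\Tr(A\xi)$, and similarly in the other factors.

By linearity, assume $P=P_1(c)P_2(e)P_3(f)$ with homogeneous symmetric $P_i$. The Harish-Chandra isomorphism gives central elements $z_i\in U(\mathfrak{gl}_n)$, of degree $\deg P_i$, that act on $V_\nu$ by $P_i(\nu+\rho)$ and have symbol $X\mapsto P_i(\eig X)$. Use the coproduct to place $z_1$ in the first two factors, $z_2$ in all three, and $z_3$ in the last two. Let $Z\in\mathcal U$ be the product of these elements. Its symbol in degree $r$ is
\[
P\big(\eig(A+B),\,\eig(A+B+D),\,\eig(B+D)\big).
\]
By \eqref{eq:trace}, its normalized trace on $V_\alpha\otimes V_\beta\otimes V_\delta$ is $\widehat P(\alpha,\beta,\delta)$.

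Average $Z$ over conjugation by $G^3$. The result $Z^\natural$ is central and has the same traces, so it acts by the scalar $\widehat P(\alpha,\beta,\delta)$. Its symbol in degree $r$ is $\overline P$. The Harish-Chandra isomorphism now gives (a).

For (b), let $\mathcal U$ act on functions of three complex matrices by left-invariant differential operators. These preserve the degree of homogeneous polynomials, and a central element multiplies a character by its eigenvalue. Schur--Weyl duality gives $\sum_\nu\vp_\nu(A)=e^{\Tr A}$, so
\[
\sum_{\alpha,\beta,\delta}\widehat P(\alpha,\beta,\delta)\,\vp_\alpha(A)\vp_\beta(B)\vp_\delta(D)=Z^\natural e^T,\qquad T=\Tr(A+B+D).
\]
Since $\xi\,e^{\Tr A}=\Tr(A\xi)\,e^{\Tr A}$, induction on the degree shows that $e^{-T}Z^\natural e^T$ equals $\overline P$ plus a polynomial of degree less than $r$. Multiply the displayed identity by $e^{-T}$ and compare the parts of degree $r$.
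\end{proof}

\section{Inequalities for tetrahedral eigenvalues}\label{sec:ineq}

We prove Theorem \ref{thm:main}. Write $N_m=\binom{m+3n^2}m$.

\subsection{Necessary conditions}
Let $W$ be the space of restrictions to $\cO=\cO_a\times\cO_b\times\cO_d$ of real polynomials of degree at most $m$ on $\cH_n^3$. This is a space of dimension $3n^2$ on which $\Tr A$ is constant along $\cO$, so
\[
\dim W\le\binom{m+3n^2-1}m=\frac{3n^2}{m+3n^2}\,N_m .
\]
The group $G^3$ preserves $W$ and is transitive on $\cO$. Hence, for an orthonormal basis $(\psi_i)$ of $W\subset L^2(\cO)$, the function $\sum_i\psi_i^2$ is constant, and its value is $\dim W$. By the Cauchy--Schwarz inequality, $\max\psi^2\le\dim W\int\psi^2$ for all $\psi\in W$.

Each $P\in\cS_m$, evaluated on the spectra of $(A+B,A+B+D,B+D)$, is an element of $W$. By Lemma \ref{lem:moment}(b),
\begin{equation}\label{eq:nik}
\max_{\cO}P^2\le\frac{3n^2}{m+3n^2}\,N_m\,\cL_{a,b,d}(P^2).
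\end{equation}
In particular, every $x\in\Tetra(n)$ satisfies \eqref{eq:main}.

\subsection{Distance bound \& sufficiency}
Let $x$ be a candidate satisfying \eqref{eq:main} at level $m$. Put $y_0=(c,e,f)\in\R^{3n}$ and
\[
S=\Tr c+\Tr e+\Tr f\le3\Tr e .
\]
Let $\Omega\subset\R^{3n}$ be the compact set of spectra of $(A+B,A+B+D,B+D)$ with $(A,B,D)\in\cO$. For $y\in\Omega$, the entrywise square roots $\sqrt y$ and $\sqrt{y_0}$ both have squared length $S$. Let $\theta$ be the smallest angle between them as $y$ ranges over $\Omega$. Then $\theta<\pi/2$, because both vectors are non-negative and have a positive entry in the position of $e_1$.

Let $\Gamma$ be the group of signed permutations within each of the three blocks. Its order is $(2^nn!)^3\le2^{3n^2}$. With $\Ch_m$ the Chebyshev polynomial, define
\[
P(y)=\sum_{\sigma\in\Gamma}\Ch_m\!\Big(\frac{\langle\sigma\sqrt{y_0},\sqrt y\rangle}{S\cos\theta}\Big)^2 .
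\]
This is a $\Gamma$-invariant polynomial of degree at most $2m$ in $\sqrt y$, so $P\in\cS_m$.

For $y\in\Omega$, the rearrangement inequality gives
\[
|\langle\sigma\sqrt{y_0},\sqrt y\rangle|\le\langle\sqrt{y_0},\sqrt y\rangle\le S\cos\theta .
\]
Thus $0\le P\le|\Gamma|$ on $\Omega$, and $\cL_{a,b,d}(P^2)\le|\Gamma|^2$ by Lemma \ref{lem:moment}(b). At $y_0$ we keep only the term $\sigma=1$. Since $\operatorname{arcosh}(\sec\theta)\ge\theta$,
\[
P(y_0)\ge\Ch_m(\sec\theta)^2\ge\tfrac14e^{2m\theta}.
\]
Now use \eqref{eq:main}, together with $N_m\le(m+1)^{3n^2}$ and $16\le(m+1)^{n^2}$:
\[
e^{4m\theta}\le16\,N_m|\Gamma|^2\le(m+1)^{10n^2}.
\]
Choose $y\in\Omega$ attaining the angle $\theta$. Then
\[
\dist(x)\le\norm{y-y_0}_1\le\norm{\sqrt y-\sqrt{y_0}}_2\,\norm{\sqrt y+\sqrt{y_0}}_2=2S\sin\theta\le15\,n^2\,\frac{\ln(m+1)}m\,\Tr e .
\]
This implies \eqref{eq:rate}. If \eqref{eq:main} holds for all $m$, then $y_0\in\Omega$ because $\Omega$ is closed, and so $x\in\Tetra(n)$. \qed

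\section{Limitations of systems of inequalities}\label{sec:limits}

We prove the three parts of Theorem \ref{thm:limits}.

\subsection{The rate of the original inequalities}
Let $p_j$ be the largest trinomial coefficient of order $j$, divided by $3^j$. We have $p_0=1$, $p_j\le1/3$ for $j\ge1$, and $p_j=O(1/j)$ by Stirling's formula. So $p_j\le(j+1)^{-\eta}$ for an absolute constant $\eta>0$.

Define $s\in(0,1)$ by $(1-s^2)^{k/n}=(k+1)^{-\eta}$, so that $s^2\sim\eta n\ln k/k$. With $\mathbf 1=(1,\dots,1)$, take
\[
a=b=d=\mathbf 1,\qquad c=f=2\cdot\mathbf 1,\qquad e=3(1+s,1,\dots,1,1-s).
\]
Every tetrahedron has $e_1\le a_1+b_1+d_1$, and $x$ violates this by $3s$. Hence $\dist(x)\ge3s/2$.

It remains to verify \eqref{eq:ACF} in degree $j\le k$. Write $h_\nu=\vp_\nu(\mathbf 1)=\dim\nu/H_\nu$. The inequality of arithmetic and geometric means, applied to the monomials of $s_\epsilon$, and the concavity of $\ln(1+j)$ give
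\begin{equation}\label{eq:amgm}
\vp_\epsilon(e)\ge3^j(1-s^2)^{j/n}h_\epsilon\ge3^j(j+1)^{-\eta}h_\epsilon\ge3^jp_j\,h_\epsilon .
\end{equation}
Put
\[
U=\frac{\rank(\Pi_\epsilon\Pi^{12}_\gamma)}{H_\alpha H_\beta H_\delta}=\frac{c^\gamma_{\alpha\beta}\,c^\epsilon_{\gamma\delta}\dim\epsilon}{H_\alpha H_\beta H_\delta},\qquad
U'=\frac{\rank(\Pi_\epsilon\Pi^{23}_\phi)}{H_\alpha H_\beta H_\delta},
\]
where the $c$'s are Littlewood--Richardson coefficients. Restricting the Specht module of shape $\gamma$ to a Young subgroup and comparing dimensions gives
\[
\frac{c^\gamma_{\alpha\beta}}{H_\alpha H_\beta}\le\binom{|\gamma|}{|\alpha|}\frac1{H_\gamma}.
\]
Combined with $c^\epsilon_{\gamma\delta}\dim\epsilon\le\dim\gamma\dim\delta$, this yields $U\le\vp_\gamma(c)h_\delta$. Applied twice, it yields $U\le3^jp_jh_\epsilon$, so $U\le\vp_\epsilon(e)$ by \eqref{eq:amgm}. In the same way, $U'\le h_\alpha\vp_\phi(f)$ and $U'\le\vp_\epsilon(e)$.

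Any two orthogonal projections satisfy $\Tr(\Pi\Pi')\le\norm{\Pi\Pi'}_\infty(\rank\Pi\,\rank\Pi')^{1/2}$. Summing \eqref{eq:trace} over $\gamma,\epsilon,\phi$ and writing $\sqrt{UU'}=(U\cdot U'\cdot\sqrt{UU'})^{1/3}$, we get
\[
h_\alpha h_\beta h_\delta\le\sum_{\gamma,\epsilon,\phi}\norm{\sj\lambda}_\infty\sqrt{UU'}\le\sum_{\gamma,\epsilon,\phi}\norm{\sj\lambda}_\infty\big(h_\alpha h_\delta\,\vp_\gamma(c)\vp_\epsilon(e)\vp_\phi(f)\big)^{1/3}.
\]
Division by $(h_\alpha h_\delta)^{1/3}$ gives \eqref{eq:ACF}. \qed

\subsection{The rate of the new inequalities}
Let $s=\frac1{2m}\ln(1+\frac m{3n^2})$. Take the following spectra, padded with zeros:
\[
a=b=d=(1,0),\qquad c=(1,1),\qquad e=\tfrac32\pm\tfrac12\sqrt{1+2s},\qquad f=1\pm\tfrac1{\sqrt2}.
\]
The inequality $e_1\le c_1+d_1$ fails by at least $s/3$, so $\dist(x)\ge s/6$.

For $v\in\mathbb C^3$ let $Q(v)=\frac12(1+v\cdot\boldsymbol\sigma)\oplus0$, where $\boldsymbol\sigma$ denotes the Pauli matrices. With $\omega=\arctan s$, put
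\[
A(t)=Q(\sin\omega\cos t,\ \sin t,\ \cos\omega\cos t),\qquad B=Q(0,0,-1),\qquad D=Q(1,0,0).
\]
For real $t$ this triple lies in $\cO$. At $t_0=i\operatorname{arsinh}s$ we have $A(t_0)=Q(s,is,1)$, and the matrices $A+B$, $A+B+D$, $B+D$ have eigenvalues $c,e,f$.

Let $j\le m$ and $P\in\cS_j$. Along this family $P$ is a trigonometric polynomial in $t$ of degree at most $j$. The maximum principle and the concavity of the logarithm give
\[
P(c,e,f)^2\le e^{2j|t_0|}\max_\cO P^2\le e^{2js}\max_\cO P^2\le\Big(1+\frac j{3n^2}\Big)\max_\cO P^2 .
\]
By \eqref{eq:nik}, the right side is at most $N_j\cL_{a,b,d}(P^2)$. \qed

\subsection{No finite system}
For $t$ near $1$ and $0\le r\le3$, define a candidate $x(t,r)$ by padding the following with zeros:
\begin{gather*}
a=(5,3,2-t),\qquad b=d=(3+t,0,0),\qquad c=(7,4,2),\\
e=(7+t,6,3),\qquad f=(3+t+r,\,3+t-r,\,0).
\end{gather*}
In a tetrahedron with these spectra we have $0\le A,B,D\le E$. All six matrices are therefore supported on the range of $E$, and we may assume $n=3$.

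Take $C=\operatorname{diag}(7,4,2)$, $B=vv^*$ and $D=zz^*$. By the formula for the characteristic polynomial of a rank-one perturbation, the conditions $\eig(C-B)=a$ and $\eig(C+D)=e$ are equivalent to
\[
|v_j|^2=\frac{\prod_i(c_j-a_i)}{\prod_{i\ne j}(c_j-c_i)},\qquad |z_j|^2=-\frac{\prod_i(c_j-e_i)}{\prod_{i\ne j}(c_j-c_i)} .
\]
Explicitly,
\[
(|v_j|^2)_j=\Big(\frac{8(t+5)}{15},\frac{t+2}6,\frac{3t}{10}\Big),\qquad (|z_j|^2)_j=\Big(\frac{4t}{15},\frac{t+3}3,\frac{2(t+5)}5\Big).
\]
Both vectors have squared length $3+t$, so $\eig(B+D)=f$ means $|\langle v,z\rangle|=r$. The phases of the coordinates are free, and $r_j=|v_jz_j|$ is given by
\[
r_1^2=\tfrac{32}{225}\,t(t+5),\qquad r_2^2=\tfrac1{18}(t+2)(t+3),\qquad r_3^2=\tfrac3{25}\,t(t+5).
\]
On a small compact interval $I$ around $t=1$, all three $r_j$ lie in $(0.8,0.95)$, so they satisfy the triangle inequalities. Put $R_\pm=r_1\pm r_2+r_3$. For $t\in I$ we conclude that $0<R_-<R_+<3$ and
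\[
x(t,r)\in\Tetra(n)\iff r\le R_+(t).
\]

Suppose that polynomials $g_i$ as in (iii) exist. Put $G_i(t,r)=g_i(x(t,r))$ and discard those that vanish identically. For all but finitely many $t\in I$, some $G_i(t,\cdot)$ changes sign at $R_+(t)$, and so has a zero of odd order $\nu$ there. One pair $(i,\nu)$ occurs for infinitely many $t$. By analyticity, $\partial_r^jG_i(t,R_+(t))$ vanishes identically for $j<\nu$, but not for $j=\nu$.

Continue these functions of $t$ along a loop that winds once around $-2$ and does not wind around $0$, $-3$ or $-5$. This reverses the sign of $r_2$ and fixes $r_1$ and $r_3$, so it turns $R_+$ into $R_-$. Hence, for generic $t\in I$, the polynomial $G_i(t,\cdot)$ has a zero of odd order at $R_-(t)$. It then takes negative values on $(0,R_+(t))$, which is a contradiction. \qed

\section{Asymptotics of $U(n)$ $6j$ symbols}\label{sec:asym}

\subsection{Rigid tetrahedra}
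Let $\cG=PU(n)^3$ and $q=\dim\cG=3(n^2-1)$, and let $\mathfrak s$ be the space of triples of traceless Hermitian matrices. For $g\in\cG$ and $X\in\mathfrak s$ we set $g_4=1$ and $X_4=0$.

A tetrahedron $Y$ with six simple spectra is \emph{rigid} if $g=1$ is the only element of $\cG$ such that $g_{\ell_-}^{-1}g_{\ell_+}$ commutes with $Y_\ell$ for all $\ell$. It is \emph{infinitesimally rigid} if $X=0$ is the only element of $\mathfrak s$ with $[X_{\ell_+}-X_{\ell_-},Y_\ell]=0$ for all $\ell$.

In this subsection and the next, we drop the redundant fourth component of $\partial$ and regard $\partial$ as a map $\prod_\ell\cO_{x_\ell}\to\mathfrak s$. By \eqref{eq:parts}, it is a submersion at a tetrahedron $Y$ exactly when $Y$ is infinitesimally rigid. Let $\Lambda_x$ be its zero set, the set of tetrahedra with spectra $x$.

\begin{lem}\label{lem:rigid}
Let $n\ge3$. There is a proper algebraic subset $\Sigma\subset\mathbb V$ such that, for ordered $x\notin\Sigma$, the six spectra are simple, every point of $\Lambda_x$ is infinitesimally rigid, and almost every point of the manifold $\Lambda_x$ is rigid. Moreover, $\Tetra(n)\setminus\Sigma$ is dense in $\Tetra(n)$.
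\end{lem}
\begin{proof}
Tetrahedra form a vector space of dimension $3n^2$, on which $(B,C,D)$ are coordinates. We first show that the non-rigid ones form a semialgebraic set of smaller dimension.

Put $t_\ell=g_{\ell_-}^{-1}g_{\ell_+}$, so that $t_Bt_C=t_D$. Suppose that these three elements are scalar. Then $g_1=g_2=g_3$ in $PU(n)$, and this element commutes with $A$ and $F$. For generic $(A,F)$ this forces $g=1$.

Otherwise, choose among $t_B,t_C,t_D$ one whose centralizer in $U(n)$ has the smallest dimension, and call that dimension $z$. It is the sum of the squared eigenvalue multiplicities. The element is not scalar, so $z\le(n-1)^2+1$, with equality only for multiplicities $(n-1,1)$. We count parameters for the eigenflags of $B,C,D$.
\begin{itemize}
\item The flags of the two other matrices contribute $2(n^2-n)$.
\item The two elements diagonal in these flags contribute at most $2(n-1)$, modulo scalars. If $z=(n-1)^2+1$, each is scalar or has multiplicities $(n-1,1)$, and they contribute at most $2$.
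\item These determine the chosen element up to a scalar, and the flags that diagonalize it contribute $z-n$.
\end{itemize}
If $z<(n-1)^2+1$, the total is less than $3(n^2-n)$. In the remaining case it is at most $3(n^2-n)-2(n-2)$, which is again less. So generic triples of flags admit no such elements, and the claim follows. The same count, with the relation $t_B+t_C=t_D$ among traceless Hermitian matrices, shows that generic tetrahedra are infinitesimally rigid.

On the set of sextuples with simple spectra in $\mathbb V$, both $\eig$ and $\partial$ are submersions. Hence $\partial$ restricted to a fibre of $\eig$ is a submersion at $Y$ if and only if $\eig$ restricted to a fibre of $\partial$ is. So the tetrahedra that are not infinitesimally rigid are the critical points of the spectral map from tetrahedra to $\mathbb V$.

By the semialgebraic Sard theorem \cite{BCR}, the critical values form a set of dimension less than $6n-3$. By the first part of the proof, so do the $x$ whose fibre contains a non-rigid set of dimension at least $3n^2-(6n-3)$. Let $\Sigma$ be the Zariski closure of the union of these two sets with the set where some spectrum is not simple. Finally, the spectral map is open on a dense set of tetrahedra, which gives the density statement.
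\end{proof}

\subsection{The Wigner formula}
We prove Theorem \ref{thm:wigner}. Fix $x\notin\Sigma$ and $\lambda_k/k\to x$. Constants may depend on $x$, and $k$ is large.

Let $\cM$ be the product of six flag manifolds. For $u\in\cM$, let $Y_\ell(u)$ and $Y^k_\ell(u)$ be the matrices with eigenflag $u_\ell$ and spectra $x_\ell$ and $\lambda_{k,\ell}/k$. Write $\partial(u)=\partial Y(u)$ and $\partial_k(u)=\partial Y^k(u)$, so that $\partial_k\to\partial$ smoothly. We regard $\Lambda=\Lambda_x$ as a subset of $\cM$.

Let $v_\ell\in V_{\lambda_{k,\ell}}$ be a unit highest weight vector for the flag $u_\ell$. By Schur's lemma, $\chi_{\lambda_{k,\ell}}(h)=\dim\lambda_{k,\ell}\int\langle v_\ell,hv_\ell\rangle\,du_\ell$. In Lemma \ref{lem:char} we may set $g_4=1$. Since $\lambda_k\in\mathbb V$, scalar factors in the $g_i$ cancel. Therefore
\begin{equation}\label{eq:wI}
w(\lambda_k)=(\dim\gamma_k\dim\epsilon_k\dim\phi_k)^2\int_\cM I_k(u)\,du,
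\end{equation}
where
\[
I_k(u)=\int_\cG F_k(g,u)\,dg,\qquad F_k(g,u)=\prod_\ell\langle v_\ell,\,g_{\ell_-}^{-1}g_{\ell_+}v_\ell\rangle .
\]

A highest weight vector $v$ of weight $\nu$ satisfies $\langle v,hv\rangle=\prod_j\det_j(h)^{\nu_j-\nu_{j+1}}$. Here $\nu_{n+1}=0$, and $\det_j$ is the $j$-th leading principal minor in an orthonormal basis adapted to the flag. Two consequences will be used.
\begin{enumerate}
\item[(F1)] For $h$ near $1$ in $GL_n(\mathbb C)$, we have $\langle v_\ell,hv_\ell\rangle=e^{k\Phi}$ with $\Phi$ smooth in $(h,u_\ell,\lambda_{k,\ell}/k)$. At $h=1$ the function $\Phi$ vanishes, and its differential in $h$ is $Z\mapsto\Tr(Y^k_\ell Z)$.
\item[(F2)] Unit highest weight vectors for two flags at distance $\Delta$ have overlap at most $e^{-\kappa k\Delta^2}$ in modulus.
\end{enumerate}
For (F2), note that $|\det_j|$ is the product of the cosines of the principal angles between the $j$-dimensional members of the two flags, and that the gaps of $\lambda_{k,\ell}$ are at least $\kappa k$. If we put
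\[
\Theta(g,u)=\big(g_{\ell_+}Y_\ell(u)g_{\ell_+}^{-1}-g_{\ell_-}Y_\ell(u)g_{\ell_-}^{-1}\big)_\ell,
\]
then (F2) gives $|F_k(g,u)|\le e^{-\kappa k\norm{\Theta(g,u)}^2}$.

\subsubsection*{Step 1: domination}
We claim that
\begin{equation}\label{eq:dom}
|I_k(u)|\le Ke^{-\sqrt k\norm{\partial_k(u)}}\int_\cG e^{-\kappa k\norm{\Theta(g,u)}^2}dg .
\end{equation}
Choose a unit vector $\xi\in\mathfrak s$ with $\langle\partial_k(u),\xi\rangle=\norm{\partial_k(u)}$. The function $s\mapsto\int F_k(ge^{-s\xi},u)\,dg$ is entire, and it is constant on the imaginary axis by invariance of Haar measure. We may therefore evaluate it at $s=k^{-1/2}$, where
\[
F_k(ge^{-s\xi},u)=\prod_\ell\big\langle g_{\ell_-}e^{s\xi_{\ell_-}}v_\ell,\;g_{\ell_+}e^{-s\xi_{\ell_+}}v_\ell\big\rangle .
\]
By (F1) and \eqref{eq:parts}, the product of the norms of these twelve vectors is $\exp(-ks\norm{\partial_k(u)}+O(ks^2))$. After normalization they are highest weight vectors for flags within $O(s)$ of $g_{\ell_\pm}u_\ell$. Since $ks^2=1$, (F2) gives \eqref{eq:dom}.

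Next we show that, for $u$ in a neighbourhood of $\Lambda$, the integral in \eqref{eq:dom} is at most $Kk^{-q/2}$. Suppose $u_0\in\Lambda$ and $\Theta(g,u_0)=0$. Conjugating the $i$-th face of $Y(u_0)$ by $g_i$, for each $i$, produces another tetrahedron $Y'\in\Lambda_x$. The differential of $\Theta(\cdot,u_0)$ at $g$ is
\[
X\mapsto\big(i[X_{\ell_+}-X_{\ell_-},Y'_\ell]\big)_\ell,
\]
which is injective by Lemma \ref{lem:rigid}. So $\Theta(\cdot,u)$ is bi-Lipschitz near $g$, uniformly for $u$ near $u_0$. Finitely many such neighbourhoods cover the zero set of $\Theta$ in $\cG\times\Lambda$. Hence $\{g:\norm{\Theta(g,u)}\le r\}$ has measure at most $Kr^q$, for all $r>0$ and all $u$ near $\Lambda$. This gives the stated bound.

\subsubsection*{Step 2: the limit}
By \eqref{eq:dom}, the complement of any neighbourhood of $\Lambda$ contributes $O(e^{-\kappa\sqrt k})$ to $\int I_k$. This settles the limit when $\Lambda$ is empty, so assume it is not.

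The map $\partial$ is a submersion along $\Lambda$. Pairing a fixed smooth retraction onto $\Lambda$ with $\partial_k$ gives coordinates $(y,z)\in\Lambda\times\mathcal B$ near $\Lambda$, where $\mathcal B\subset\mathfrak s$ is a small fixed ball and $z=\partial_k$. Call the corresponding point $u_k(y,z)$, and write $du=\varrho_k(y,z)\,dy\,dz$. As $k\to\infty$, these coordinates converge smoothly, and $\varrho_k$ converges uniformly to a positive continuous function $\varrho$. Substituting $z=\zeta/\sqrt k$,
\begin{equation}\label{eq:scaled}
k^q\int_\cM I_k=\int_\Lambda\int_{\sqrt k\mathcal B}k^{q/2}I_k\big(u_k(y,\zeta/\sqrt k)\big)\,\varrho_k(y,\zeta/\sqrt k)\,d\zeta\,dy+o(1).
\end{equation}
By Step 1, the integrand is bounded by $Ke^{-\norm\zeta}$.

Fix $\zeta$ and a rigid $y\in\Lambda$. We have $\Theta(1,u)=0$ for all $u$. By rigidity and Step 1, $\norm{\Theta(g,u)}$ is at least a constant times the distance from $g$ to $1$, for all $u$ near $y$. So $|F_k|$ has a Gaussian bound in the variable $X\in\mathfrak s$ defined by $g=e^{iX/\sqrt k}$. By (F1) and \eqref{eq:parts},
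\[
F_k\big(e^{iX/\sqrt k},u_k(y,\zeta/\sqrt k)\big)\longrightarrow e^{i\langle\zeta,X\rangle-Q_y(X)},
\]
where $Q_y$ is a complex quadratic form independent of $\zeta$. The Gaussian bound shows that $\operatorname{Re}Q_y$ is positive definite. If $h_0$ is the density of Haar measure at $1$ in exponential coordinates, dominated convergence gives
\[
k^{q/2}I_k\big(u_k(y,\zeta/\sqrt k)\big)\longrightarrow h_0\int_{\mathfrak s}e^{i\langle\zeta,X\rangle-Q_y(X)}dX .
\]
By Fourier inversion, the integral of the right side over $\zeta$ is $(2\pi)^qh_0$, whatever $Q_y$ is. Almost every $y$ is rigid, so dominated convergence in \eqref{eq:scaled} yields
\[
k^q\int_\cM I_k\longrightarrow(2\pi)^qh_0\int_\Lambda\varrho(y,0)\,dy>0 .
\]
The prefactor in \eqref{eq:wI} is asymptotic to a positive multiple of $k^{3n(n-1)}$, and $3n(n-1)-q=-3(n-1)$. Thus $k^{3(n-1)}w(\lambda_k)$ converges to a number $p(x)$ that does not depend on the sequence, and $p(x)>0$ exactly when $x\in\Tetra(n)$.

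\subsubsection*{Step 3: identification}
Convergence holds along every sequence and at every point of an open set. Hence $p$ is continuous and the convergence is locally uniform.

Fix $(\alpha_k,\beta_k,\delta_k)/k\to(a,b,d)$, and consider the probability measures that give mass $w(\lambda)$ to the point $(\gamma,\epsilon,\phi)/k$. Their supports are uniformly bounded, and $\cS$ separates triples of ordered spectra. By Lemma \ref{lem:moment}(a) they converge weakly to $\mu_{a,b,d}$. Each is carried by a lattice of covolume $k^{-3(n-1)}$ in the coordinates $(c_i,e_i,f_i)_{i<n}$. Integrals of continuous functions supported near $(c,e,f)$ are therefore Riemann sums, and they converge to integrals against $p$. So $p$ is the density of $\mu_{a,b,d}$ there. \qed

\subsection{Exponential upper bound}
We prove the inequality in Theorem \ref{thm:decay}. Constants depend only on $n$, and $\partial$ again has four components. Since $\dim\lambda_\ell\le KL^{n(n-1)/2}$, by Lemma \ref{lem:char} it suffices to prove
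\begin{equation}\label{eq:goal}
J(\lambda)\le K\exp\big(-\kappa\dist(\lambda)^{3/2}L^{-1/2}\big)\prod_\ell\dim\lambda_\ell .
\end{equation}
Let $\sigma$ be the minimum of $\norm{\partial Y}$ over $Y\in\prod_\ell\cO_{\lambda_\ell+\rho}$, so that $\sigma\le KL$. Compare such a $Y$ with the tetrahedron generated by its entries $A,B,D$. Weyl's perturbation inequality gives $\dist(\lambda)\le K(\sigma+1)$. The bound \eqref{eq:goal} is trivial when $\dist(\lambda)$ is bounded, so we may assume $\sigma\ge1$ and $\sigma\ge\kappa\dist(\lambda)$. For a small constant $\eta>0$ to be chosen, put
\[
r=\eta\sqrt{\sigma/L},\qquad\tau^2=r/\sigma .
\]

We use the Harish-Chandra--Kirillov character formula \cite{Kir}:
\begin{equation}\label{eq:kir}
j(X)\,\chi_\nu(e^{iX})=\dim\nu\int_{\cO_{\nu+\rho}}e^{i\Tr(XY)}dY,\qquad j(X)=\prod_{p<p'}\frac{\sin((x_p-x_{p'})/2)}{(x_p-x_{p'})/2},
\end{equation}
where the $x_p$ are the eigenvalues of $X$. Both sides are entire in $X$. Let $X\in\cH_n$ be Gaussian with density proportional to $e^{-\norm X^2/2\tau^2}$. By Schur's lemma and \eqref{eq:kir}, the operator $\E[j(X)e^{iX}]$ acts on $V_\nu$ as the positive scalar $e^{-\tau^2\norm{\nu+\rho}^2/2}$.

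Let $G^4$ act unitarily on $\bigotimes_\ell\End(V_{\lambda_\ell})$ by $O_\ell\mapsto g_{\ell_+}O_\ell\,g_{\ell_-}^{-1}$. Then $J(\lambda)$ is the expectation of the projection onto invariants in the vector $\bigotimes_\ell\mathrm{id}$. Take four independent Gaussians $X=(X_1,\dots,X_4)$. The tensor product of the four operators above is positive, and it acts on invariants by $e^{-2\tau^2\norm\rho^2}$. As $\tau$ is bounded,
\begin{equation}\label{eq:local}
J(\lambda)\le K\,\E\Big[\prod_{i=1}^4j(X_i)\prod_\ell\chi_{\lambda_\ell}\big(e^{-iX_{\ell_-}}e^{iX_{\ell_+}}\big)\Big].
\end{equation}
Since $|j|\le1$ on $\cH_n$, the region $\norm X>r$ contributes at most $Ke^{-r^2/4\tau^2}\prod\dim\lambda_\ell$, and $r^2/\tau^2=r\sigma$.

For small complex $X$, define holomorphic functions $Z_\ell$ by
\[
e^{iZ_\ell}=e^{-iX_{\ell_-}/2}\,e^{iX_{\ell_+}}\,e^{-iX_{\ell_-}/2}.
\]
This matrix is conjugate to the argument of the character in \eqref{eq:local}. The function $Z_\ell$ is odd in $X$, so
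\[
Z_\ell=X_{\ell_+}-X_{\ell_-}+O(\norm X^3).
\]
The absence of a quadratic term is what produces the power $3/2$. By \eqref{eq:kir} and \eqref{eq:parts}, the contribution of $\norm X\le r$ to the expectation in \eqref{eq:local} is $\prod\dim\lambda_\ell$ times the average, over $Y\in\prod\cO_{\lambda_\ell+\rho}$, of
\begin{equation}\label{eq:ball}
(2\pi\tau^2)^{-2n^2}\int_{\norm X\le r}\psi(X)\exp\Big(-\frac{\langle X,X\rangle}{2\tau^2}+i\langle\partial Y,X\rangle+R_Y(X)\Big)dX .
\end{equation}
Here the pairing is extended bilinearly, and $\psi=\prod_ij(X_i)/\prod_\ell j(Z_\ell)$. If $\eta$ is small enough, then on the complex ball of radius $2r$ both $\psi$ and $R_Y$ are holomorphic, $\psi$ is bounded, and
\[
|R_Y|\le KLr^3=K\eta^2r\sigma\le r\sigma/4 .
\]

Fix $Y$ and put $\xi=\partial Y/\norm{\partial Y}$. By Cauchy's theorem, replace each chord of the real ball parallel to $\xi$ by the other three sides of a rectangle of height $r$ in the direction $i\xi$. At a point $X+is\xi$ with $X$ real and $0\le s\le r$, the first two terms in the exponent have real part
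\[
-\frac{\norm X^2}{2\tau^2}+\frac{s^2}{2\tau^2}-s\norm{\partial Y}\le-\frac{\norm X^2}{2\tau^2}-\frac{s\sigma}2 .
\]
On the new contour either $s=r$ or $\norm X=r$, so this is at most $-r\sigma/2$. The contour has measure $O(r^{4n^2})$. Hence \eqref{eq:ball} is bounded in modulus by
\[
K(r/\tau)^{4n^2}e^{-r\sigma/4}=K(r\sigma)^{2n^2}e^{-r\sigma/4}\le Ke^{-r\sigma/8}.
\]
Since $r\sigma=\eta\,\sigma^{3/2}L^{-1/2}$, this proves \eqref{eq:goal}. \qed

\appendix
\section{Optimality of the power $3/2$}\label{sec:sharp}

Fix $0<s\le1/10$. For large $N$ we construct $\lambda$ with $L=2N-1$ and
\begin{equation}\label{eq:sharp}
\dist(\lambda)\ge\kappa sN,\qquad\norm{\sj\lambda}_2\ge e^{-Ks^{3/2}N},
\end{equation}
where $K$ and $\kappa$ do not depend on $s$. For small $s$ this contradicts any bound with a smaller exponent, and so completes the proof of Theorem \ref{thm:decay}.

Put $h=N-1$ and $m=\lfloor3N/5\rfloor$. For $0\le l\le h$, consider the diagrams
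\[
\alpha=\beta=\delta=(h),\qquad\gamma=(h+l,h-l),\qquad\epsilon=(2h,h),\qquad\phi=(h+m,h-m).
\]
Highest weight vectors of weight $\epsilon$ lie in the span of the weight spaces supported on the first two coordinates, and this span is the corresponding tensor product for $U(2)$. So $\sj\lambda$ does not depend on $n$. Its norm is $\sqrt{(2l+1)(2m+1)}\,|u_l|/N$, where
\[
u_l=(-1)^{h+l+m}N\begin{Bmatrix}h/2&h/2&l\\h/2&h/2&m\end{Bmatrix}
\]
in terms of Wigner's $6j$ symbol. We have $u_0=1$, and the standard three-term recurrence for Wigner's symbols \cite{SG} reads, for $1\le l<h$,
\[
(l+1)\big(N^2-(l+1)^2\big)u_{l+1}+l(N^2-l^2)u_{l-1}=(2l+1)\big(N^2-1-l(l+1)-2m(m+1)\big)u_l .
\]
For $1\le l\le l_*=\lfloor(\frac45+s)N\rfloor$, write it as $(u_{l-1},u_l)^{\mathsf T}=M_l\,(u_l,u_{l+1})^{\mathsf T}$. Then
\[
M_l=M(l/N)+O(1/l),\qquad M(t)=\begin{pmatrix}2-\frac{36}{25(1-t^2)}&-1\\1&0\end{pmatrix}.
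\]
The spectral radius $\omega(t)$ of $M(t)$ equals $1$ for $t\le\frac45$, and is at most $e^{K\sqrt s}$ for $t\le\frac45+s$. Triangularization gives $\norm{M(t)^p}\le Kp\,\omega(t)^p$, uniformly in $t$.

Cut the product $M_1\cdots M_{l_*}$ into blocks of fixed length $p$. For large $N$, all but boundedly many blocks differ from the corresponding $M(t)^p$ by at most $1$ in norm. Letting $N\to\infty$ and then $p\to\infty$, we obtain
\[
\limsup_{N\to\infty}\frac1N\ln\norm{M_1\cdots M_{l_*}}\le\int_0^{4/5+s}\ln\omega(t)\,dt\le Ks^{3/2}.
\]
Since $u_0=1$, one of $l=l_*$ and $l=l_*+1$ satisfies the second inequality in \eqref{eq:sharp} for large $N$.

For the first inequality, take a tetrahedron whose spectra are at distance $\Delta=\dist(\lambda)=O(N)$ from $\lambda$. In the Hilbert--Schmidt norm,
\[
\norm{A+D}^2=\norm A^2+\norm B^2+\norm D^2+\norm E^2-\norm C^2-\norm F^2=4h^2-2l^2-2m^2+O(N\Delta).
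\]
On the other hand, $A+D$ is within $O(\Delta)$ of a Hermitian matrix of rank at most two and trace $2h$. So $\norm{A+D}^2\ge2h^2-O(N\Delta)$. It follows that $KN\Delta\ge l^2+m^2-h^2\ge sN^2$ for large $N$, which proves \eqref{eq:sharp}. \qed

\end{document}
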